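\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Hamiltonian $S^1$-manifolds with $n+1$ fixed points]{Hamiltonian circle actions on $2n$-manifolds with $n+1$ fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the circle act in a Hamiltonian way on a compact symplectic $2n$-manifold with $n+1$ fixed points. We study the fixed point data in every dimension. First, we prove that the weights at a fixed point are the differences of the moment values, divided by positive rational numbers whose heights are bounded in terms of $n$. Hence the fixed point data lie in finitely many linear families. Second, we classify the fixed point data when no two weights at one fixed point have a ratio of height below a constant depending only on $n$. Four types occur: $\mathbb{CP}^n$, the odd dimensional quadric, the adjoint variety of $G_2$, and a hyperplane section of the Lagrangian Grassmannian $LG(3,6)$.
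\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The aim of this paper is to describe, in all dimensions, the fixed point data of Hamiltonian circle actions with as few fixed points as possible. Such an action on a compact connected symplectic manifold $(M,\omega)$ of dimension $2n$ has at least $n+1$ fixed points. We call it \emph{minimal} if it has exactly $n+1$. In that case $H^2(M;\mathbb Z)=\mathbb Z$, and we scale $\omega$ to represent a generator. We denote the fixed points by $p_0,\dots,p_n$ and their moment values by $0=a_0<a_1<\dots<a_n$. The $a_i$ are integers. Tolman \cite{T} posed the problem of determining these actions, as a symplectic version of Petrie's conjecture. She showed that the weights determine the integral cohomology ring and the Chern classes of $M$.

The answer is known in low dimensions. For $n=3$, the work of Ahara \cite{A} and Tolman \cite{T} gives two infinite families, $\mathbb{CP}^3$ and the quadric, and two isolated cases, the Fano threefolds $V_5$ and $V_{22}$ (see \cite{Mc}). Jang \cite{J} extended this to all almost complex $6$-manifolds with four fixed points. For $n=4$, only the weights of $\mathbb{CP}^4$ occur \cite{GS}, \cite{JT}. These proofs examine the possible multigraphs one at a time. For $n\geq5$, the results in the literature assume that the first Chern class is large, or that a particular weight has a particular value \cite{H}, \cite{L1}, \cite{L2}, \cite{L3}. The algorithm of Godinho and Sabatini \cite{GS} yields finitely many linear families, but it needs either a positivity property of the multigraph or a prescribed bound on the sums of weights.

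Our first result needs no such assumption. The \emph{height} of a fraction $r/s$ in lowest terms is $\max(|r|,|s|)$.

\begin{theorem}\label{t11}
For every $n$ there is a constant $N_1$ with the following property. For any minimal action in dimension $2n$ and any $i$, the weights at $p_i$ can be listed as
$$\frac{a_j-a_i}{\delta_{ij}},\qquad j\neq i,$$
where the $\delta_{ij}$ are positive rational numbers of height at most $N_1$.
\end{theorem}

Thus, in each dimension, the weights are given by one of finitely many systems of linear forms in the moment values. In particular, one large difference cannot be split into two much smaller weights, as happens in Petrie's exotic smooth actions \cite{P}. Our second result determines all of these families in which no two weights at a fixed point are proportional.

\begin{theorem}\label{t12}
For every $n$ there is a constant $N_2$ with the following property. Consider a minimal action in dimension $2n$, and assume that the ratio of any two weights at the same fixed point has height greater than $N_2$. Then one of the following holds.
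\begin{enumerate}[(1)]
\item The weights at $p_i$ are $a_j-a_i$, $j\neq i$.
\item $n\geq 3$ is odd, $a_i+a_{n-i}$ does not depend on $i$, and the weights at $p_i$ are $a_j-a_i$, $j\neq i,n-i$, together with $(a_{n-i}-a_i)/2$.
\item $n=5$. After a translation, the moment values can be listed as $v_k$, $k\in\mathbb Z/6$, with $v_{k-1}+v_{k+1}=v_k$, and the weights at the fixed point with value $v_k$ are
$$v_{k\pm1}-v_k,\qquad \frac{v_{k\pm2}-v_k}{3},\qquad \frac{v_{k+3}-v_k}{2}.$$
\item $n=5$, the moment values are as in (3), and the weights are
$$v_{k\pm1}-v_k,\qquad \frac{v_{k\pm2}-v_k}{2},\qquad \frac{v_{k+3}-v_k}{4}.$$
\end{enumerate}
\end{theorem}

The four types are realized by $\mathbb{CP}^n$, the quadric $Q^n$, the adjoint variety of $G_2$, and a hyperplane section of $LG(3,6)$; see Examples \ref{e24} and \ref{e25}. Under the hypothesis of Theorem \ref{t12}, $M$ therefore has the integral cohomology ring and Chern classes of one of these manifolds. If $n$ is even, it has those of $\mathbb{CP}^n$. No larger torus is assumed to act, and no assumption is made on the multigraph or on $c_1(M)$.

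Theorem \ref{t12} does not solve Tolman's problem completely. Some hypothesis is needed, because $V_5$ and $V_{22}$ have a fixed point with weights $\{1,2,3\}$. We do not classify the actions that have two weights in a ratio of small height, and we do not prove that only finitely many of them lie outside the four types. We also do not compute $N_1$ or $N_2$.

The proof of Theorem \ref{t11} compares two estimates. One is an inequality for isotropy submanifolds. The other is a Fourier estimate for the variance of the ages of the fixed points. Theorem \ref{t11} then reduces Theorem \ref{t12} to a problem about finitely many points in a plane. The closest earlier work on that problem is the thesis of Morton \cite{Mo}, who classified complete GKM graphs for tori of large rank, or under restrictions on their subgraphs. We solve it by comparing the lowest order terms in the formula for the $\chi_y$-genus, a technique used for the smallest weights in \cite{Li}, \cite{JT} and \cite{J}. We combine this with the rotation of a line through the configuration, which is familiar from the study of $k$-sets in discrete geometry.

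Section 2 collects the background and the examples. Theorem \ref{t11} is proved in Section 3. Section 4 studies complete graphs in the plane and separates two cases, which are treated in Sections 5 and 6. The proof of Theorem \ref{t12} is in Section 7.

\section{Background and Notation}

We use the convention that all weights at the minimum of the moment map are positive. For a minimal action, let $\Sigma_i$ be the multiset of weights at $p_i$, let $\Gamma_i$ be their sum, and let $x=[\omega]$.

\begin{lemma}[{\cite[Section 3]{T}}]\label{l21}
For a minimal action the following hold.
\begin{enumerate}[(1)]
\item The moment values are distinct, and $p_i$ has exactly $i$ negative weights.
\item There is an integer $k\geq1$ with $\Gamma_i-\Gamma_j=k(a_j-a_i)$ for all $i,j$.
\item The group $H^{2i}(M;\mathbb Z)$ is generated by $x^i/C_i$, where
$$C_i=\prod_{j<i}(a_i-a_j)\Big/\prod_{w\in\Sigma_i,\ w<0}|w|.$$
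In particular, $C_0=C_1=1$ and $C_{i+1}/C_i$ is a positive integer.
\end{enumerate}
\end{lemma}

Let $m\geq1$, and let $F$ be a component of $M^{\mathbb Z_m}$, of dimension $2d$. It is a compact Hamiltonian $S^1$-manifold with isolated fixed points. Its weights at $p_i\in F$ are the elements of $\Sigma_i$ divisible by $m$. Let $\lambda_i$ be the number of these that are negative.

\begin{lemma}\label{l22}
\begin{enumerate}[(1)]
\item Each of $0,1,\dots,d$ occurs among the $\lambda_i$ with $p_i\in F$, and $\sum_{p_i\in F}(2\lambda_i-d)=0$.
\item If $p_i,p_j\in F$, then $\Sigma_i\equiv\Sigma_j$ and $a_i\equiv a_j$ modulo $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The moment map is a perfect Morse function on $F$, with index $2\lambda_i$ at $p_i$. So (1) follows from $[\omega|_F]^d\neq0$ and Poincar\'e duality. For (2), the representation of $\mathbb Z_m$ on the fibers of an equivariant bundle is constant along $F$. Apply this to $TM$, and to an equivariant line bundle with first Chern class $x$.
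\end{proof}

The rigidity of the $\chi_y$-genus (see \cite{Li} or \cite[Theorem 2.2]{J}), together with Lemma \ref{l21}(1), gives the following.

\begin{theorem}\label{t23}
For a minimal action,
$$\sum_{i=0}^n\prod_{w\in\Sigma_i}\frac{1-yt^w}{1-t^w}=1+y+\dots+y^n.$$
\end{theorem}

\begin{exa}\label{e24}
Generic circles in the maximal tori of $SU(n+1)$ and $SO(n+2)$ act on $\mathbb{CP}^n$ and on the odd dimensional quadric $Q^n$ with weights of types (1) and (2). The coadjoint orbit of $G_2$ through a long root has six fixed points, whose moment images are the long roots. A generic circle acts on it with weights of type (3); see \cite{Mo}, \cite{L2}.
\end{exa}

\begin{exa}\label{e25}
The variety $LG(3,6)$ is the closure of the set of points $[1:X:\operatorname{adj}X:\det X]$, where $X$ is a symmetric $3\times3$ matrix; see \cite{IR}. The closure of $\{\det X=1\}$ is a smooth hyperplane section invariant under $SL_3$. Let $\epsilon_1,\epsilon_2,\epsilon_3$, with sum zero, be the standard characters of the maximal torus. Six of the eight coordinate Lagrangians lie in this section, and their moment images are $\pm2\epsilon_i$. The weights at $-2\epsilon_3$ are $-2\epsilon_1$, $-2\epsilon_2$, $\epsilon_3-\epsilon_1$, $\epsilon_3-\epsilon_2$ and $\epsilon_3$. So a generic circle acts with weights of type (4).
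\end{exa}

\section{Weights and differences of moment values}

In this section we prove Theorem \ref{t11}. Fix a minimal action. For an integer $w>0$, let $m_i(\pm w)$ be the multiplicity of $\pm w$ in $\Sigma_i$. For $m\geq1$ put
$$f(w)=\sum_i a_i\bigl(m_i(-w)-m_i(w)\bigr),\qquad X(m)=\sum_{m\mid w}f(w),$$
$$Z(m)=\sum_{i<j,\ m\mid a_j-a_i}(a_j-a_i)\ -\ X(m).$$
In the notation of Lemma \ref{l22},
\begin{equation}\label{e31}
X(m)=\sum_{F\subset M^{\mathbb Z_m}}\ \sum_{p_i\in F}a_i(2\lambda_i-d),\qquad d=\tfrac12\dim F.
\end{equation}

\begin{lemma}\label{l31}
The number $Z(m)$ is a non-negative multiple of $m$, and $Z(1)=0$. Suppose that $Z(m)=0$. Then for each $i$, the number of negative (positive) weights at $p_i$ divisible by $m$ equals the number of $j<i$ ($j>i$) with $m\mid a_j-a_i$.
\end{lemma}

\begin{proof}
Divisibility by $m$ follows from \eqref{e31} and Lemma \ref{l22}. Also $X(1)=\sum a_i(2i-n)=\sum_{i<j}(a_j-a_i)$, so $Z(1)=0$.

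Fix a component $F$ and a regular value $s$. Let $R$ and $R'$ be the numbers of fixed points of $F$ below and above $s$. We claim that
\begin{equation}\label{e32}
\sum_{p_i\in F,\ a_i<s}(d-2\lambda_i)\leq RR'.
\end{equation}
Choose one fixed point of $F$ for each value $\lambda=0,\dots,d$. Suppose that $r$ of these lie below $s$ and $r'$ lie above, so $r+r'=d+1$. The chosen points contribute at most $\sum_{\lambda<r}(d-2\lambda)=rr'$ to the left side. Over all the unchosen points, the numbers $d-2\lambda_i$ have sum zero and absolute value at most $d$. So the unchosen points below $s$ contribute at most $d\min(R-r,R'-r')$. Since
$$RR'\geq rr'+r'(R-r)+r(R'-r')\geq rr'+(d+1)\min(R-r,R'-r'),$$
the claim follows.

The integral over $s$ of the left side of \eqref{e32} is the contribution of $F$ to \eqref{e31}. The integral of the right side is the sum of $a_j-a_i$ over the pairs $i<j$ in $F$. Each such difference is divisible by $m$. Hence $Z(m)\geq0$.

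Suppose that $Z(m)=0$. Then any two fixed points with congruent moment values lie in the same component, and \eqref{e32} is always an equality. Just above the minimum of $F$, this equality says that $F$ has $d+1$ fixed points. So the action on $F$ is minimal. The last assertion follows from Lemma \ref{l21}(1) for $F$.
\end{proof}

The next estimate is useful because it does not involve the sizes of the $a_i$.

\begin{lemma}\label{l32}
For every $w>0$ we have $|f(w)|\leq 10\,n^2(n+1)\,w$.
\end{lemma}

\begin{proof}
Let $\{\cdot\}$ denote the fractional part. For irrational $\theta\in\mathbb R/\mathbb Z$ put
$$\beta_i(\theta)=\sum_{w\in\Sigma_i}\bigl(\{w\theta\}-\tfrac12\bigr),\qquad V(\theta)=\sum_i\beta_i(\theta)^2.$$
Then $0\leq V\leq n^2(n+1)/4$, and $\beta_i$ is piecewise linear with slope $\Gamma_i$.

Let $\theta_0$ have exact denominator $m$, and let $F$ be a component of $M^{\mathbb Z_m}$. By Lemma \ref{l22}(2), the weights not divisible by $m$ contribute the same number $b_F$ to the limits of $\beta_i$ at $\theta_0$, for every $p_i\in F$. So the right and left limits are
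$$\beta_i(\theta_0\pm)=b_F\pm(\lambda_i-d/2).$$
By Lemma \ref{l22}(1), $V$ extends continuously across $\theta_0$. By Lemma \ref{l21}(2), the jump of $V'=2\sum\Gamma_i\beta_i$ at $\theta_0$ is
$$2\sum_F\sum_{p_i\in F}\Gamma_i(2\lambda_i-d)=-2kX(m).$$
Hence the distribution $V''$ equals the constant $2\sum\Gamma_i^2$, minus a mass $2kf(w)$ at each point of $\frac1w\mathbb Z/\mathbb Z$, summed over all $w>0$. Taking the $j$-th Fourier coefficient for $j\geq1$ gives
$$k\sum_{w\mid j}wf(w)=2\pi^2j^2\,\widehat V(j).$$
The right side has absolute value at most $\pi^2n^2(n+1)j^2/2$. M\"obius inversion now gives $|wf(w)|\leq\frac{\pi^2}{2}\zeta(2)\,n^2(n+1)w^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t11}]
Suppose that the theorem fails. Then for each $\nu$ there is a minimal action in dimension $2n$ that admits no such list with heights at most $\nu$. Arrange the weights at each fixed point in increasing order. By an \emph{entry} we mean the absolute value of one of these weights, or a difference $a_j-a_i$ with $i<j$, regarded as a sequence in $\nu$. There are finitely many entries.

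Pass to a subsequence so that, for any two entries $u$ and $v$, the number $u/\gcd(u,v)$ is constant or tends to infinity, and $u/v$ has a limit in $[0,\infty]$. Write $u\preceq v$ if $u/\gcd(u,v)$ is constant. This means that $u$ divides $Cv$ for some positive integer $C$ independent of $\nu$, so $\preceq$ is a preorder. Two entries in the same equivalence class have constant ratio. If $u\prec v$ strictly, then $v/u\to\infty$.

For a class $\alpha$, let $m_\alpha$ be the greatest common divisor of all entries $v\succeq\alpha$. If $u\in\alpha$, then $m_\alpha\mid u$ and $u\mid Cm_\alpha$ for some constant $C$. Hence $u/m_\alpha$ is bounded. Moreover, for large $\nu$, the entries divisible by $m_\alpha$ are exactly the entries $v\succeq\alpha$.

Let $Z_\alpha$ be the sum of the differences $a_j-a_i$ that belong to $\alpha$, minus the sum of $f(w)$ over the distinct values $w$ of the entries in $\alpha$. For large $\nu$, Lemmas \ref{l31} and \ref{l32} give
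$$\sum_\alpha Z_\alpha=Z(1)=0,\qquad \sum_{\beta\succeq\alpha}Z_\beta=Z(m_\alpha),\qquad Z_\alpha=O(m_\alpha).$$
We may assume that each $Z_\alpha$ is either always zero or never zero.

Suppose that some $Z_\alpha$ is non-zero. Among such classes, consider those whose entries have the largest order of magnitude. For each of these, $Z_\beta=0$ whenever $\beta\succ\alpha$. So $Z_\alpha=Z(m_\alpha)\geq m_\alpha$ by Lemma \ref{l31}. All the remaining terms $Z_\beta$ are $o(m_\alpha)$. This contradicts $\sum Z_\alpha=0$.

Thus $Z(m_\alpha)=0$ for every class $\alpha$. Apply the last part of Lemma \ref{l31} and downward induction on $\preceq$. It follows that the number of negative weights at $p_i$ in a class $\alpha$ equals the number of $j<i$ with $a_i-a_j\in\alpha$. The same holds for positive weights and $j>i$. Match the weights with the differences inside each class. The resulting ratios are positive and independent of $\nu$, which is a contradiction.
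\end{proof}

\section{Complete graphs in the plane}

Throughout Sections 4--6, let $n\geq2$ and let $b_0,\dots,b_n\in\mathbb Q^2$ be points, no three of them collinear. Let $\delta_{ij}$, $i\neq j$, be positive rational numbers, and put $w_{ij}=(b_j-b_i)/\delta_{ij}$. Let $\Lambda$ be the lattice generated by the $w_{ij}$. We assume that
\begin{equation}\label{e41}
\sum_{i=0}^n\prod_{j\neq i}\frac{1-yt^{w_{ij}}}{1-t^{w_{ij}}}=1+y+\dots+y^n,
\end{equation}
where the $t^w$ are the monomials of the group ring of $\Lambda$.

Consider the circle of unit covectors $\xi$. We call $\xi$ a \emph{wall} if it takes the same value at two of the points. The open arcs between walls are the \emph{chambers}. In a chamber we always number the points by their \emph{positions}, so that $\xi(b_0)<\dots<\xi(b_n)$. We write $u\leq v$ if $\xi(u)\leq\xi(v)$ throughout the chamber. Crossing a wall swaps one or more disjoint pairs of consecutive positions. When we cross a wall, the numbering is that of the chamber before it, unless we say otherwise.

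In a chamber put $C_s=\prod_{l<s}\delta_{sl}$. Our last assumption is that
\begin{equation}\label{e42}
\text{in some chamber, $C_1=1$ and all the numbers $C_{s+1}/C_s$ are integers.}
\end{equation}

\begin{prop}\label{p41}
Under these assumptions, $\delta_{ij}=\delta_{ji}$ and one of the following holds.
\begin{enumerate}[(1)]
\item All $\delta_{ij}$ equal $1$.
\item The set of points is centrally symmetric, $\delta_{ij}=2$ for opposite points, and $\delta_{ij}=1$ otherwise.
\item $n=5$, and after a translation the points can be listed as $v_k$, $k\in\mathbb Z/6$, with $v_{k-1}+v_{k+1}=v_k$. The values of $\delta$ on the sides, the short diagonals and the long diagonals of this hexagon are $(1,3,2)$ or $(1,2,4)$.
\end{enumerate}
\end{prop}

The proof occupies Sections 4--6. At a wall $\xi_0$ we call $\xi_0(w)$ the \emph{level} of a vector $w$.

\begin{lemma}\label{l42}
Suppose that a wall swaps the points $b_i$ and $b_j$. Then $\delta_{ij}=\delta_{ji}$, and the multisets of levels of $\{w_{il}\}_{l\neq i,j}$ and $\{w_{jl}\}_{l\neq i,j}$ are equal.
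\end{lemma}

\begin{proof}
Choose a basis $\alpha,\beta$ of $\Lambda$ with $\alpha$ of level $0$, and scale the levels so that $\beta$ has level $1$. Put $T=t^\beta$. For each swapped pair write $w_{ij}=\kappa\alpha$ and $w_{ji}=-\kappa'\alpha$, with $\kappa,\kappa'>0$. Multiply \eqref{e41} by $1-t^\alpha$ and set $t^\alpha=1$. We get
$$\sum_{\text{pairs}}\Bigl(\frac{N_i}{\kappa}-\frac{N_j}{\kappa'}\Bigr)=0,\qquad N_i=\prod_h\frac{1-yT^h}{1-T^h},$$
where $h$ runs over the levels of the $w_{il}$, $l\neq i,j$.

Expand in powers of $T$. The constant term of both $N_i$ and $N_j$ is $y^s$, where the pair occupies the positions $s,s+1$. The values of $s$ for different pairs differ by at least $2$. So $\kappa=\kappa'$ for each pair.

Suppose that the multisets differ for some pair. Let $\tau$ be the least value of $|h|$ at which this happens for any pair. For each pair, let $\Delta^\pm$ be the difference of the multiplicities of $\pm\tau$. The coefficient of $T^\tau$ is
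$$(1-y)\sum_{\text{pairs}}\kappa^{-1}\bigl(\Delta^+y^s-\Delta^-y^{s-1}\bigr).$$
The powers of $y$ in this sum are distinct. So every $\Delta^\pm$ vanishes, a contradiction.
\end{proof}

\begin{lemma}\label{l43}
The numbers $C_s$ do not depend on the chamber. Put $d_s=C_{s+1}/C_s$ for $0\leq s<n$. If a wall swaps the positions $s,s+1$, then $\delta_{s,s+1}=d_s$. Consequently all $\delta_{ij}$ are integers, $d_0=1$, and $d_s=d_{n-1-s}$.
\end{lemma}

\begin{proof}
Suppose that a wall swaps $s,s+1$. Multiplying the negative levels in Lemma \ref{l42} gives $\prod_{l<s}\delta_{sl}=\prod_{l<s}\delta_{s+1,l}$. Hence $C_s$ and $C_{s+1}$ are unchanged by the wall, and their ratio is $\delta_{s,s+1}$. At a position that is not swapped, $C_s$ is clearly unchanged.

Every pair of points is swapped at some wall, so \eqref{e42} gives the integrality. Turning $\xi$ into $-\xi$ reverses the order, so each pair of positions $s,s+1$ is swapped at some wall. The opposite wall swaps the same two points, in the positions $n-1-s,n-s$. This gives the symmetry.
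\end{proof}

Fix a chamber. For $i<k$ we call $w_{ik}$ the weight of the \emph{edge} $(i,k)$. The edge \emph{passes over} $p$ if $i<p<k$, and it \emph{crosses the gap} $p$ if $i\leq p<k$. Put $e_p=w_{p,p+1}$ and $q_{ik}=t^{w_{ik}}/(1-t^{w_{ik}})$. The $i$-th term of \eqref{e41} is
$$y^i\prod_{k>i}\bigl(1+(1-y)q_{ik}\bigr)\prod_{k<i}\Bigl(1-\frac{1-y}{y}\,q_{ki}\Bigr).$$
Multiply out. The terms without any $q$ cancel the right side of \eqref{e41}. The two linear terms in $q_{ik}$ add up to $(1-y)^2(y^i+\dots+y^{k-2})q_{ik}$. Divide by $(1-y)^2$ and take the coefficient of $y^{p-1}$, where $0<p<n$. This gives
\begin{equation}\label{e43}
\sum_{i<p<k}q_{ik}+\sum_i\sum_{A,B}(-1)^{|A|}\,[y^{p-1}]\Bigl(y^{i-|A|}(1-y)^{|A|+|B|-2}\Bigr)\,q_Aq_B=0.
\end{equation}
Here $A$ is a set of edges from $i$ to lower positions, $B$ is a set of edges from $i$ to higher positions, and $|A|+|B|\geq2$. The symbols $q_A$ and $q_B$ denote the corresponding products.

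A term of the second sum vanishes unless $i-|A|\leq p-1\leq i+|B|-2$. Exactly $|i-p|$ edges join $i$ to the positions between $i$ and $p$, including $p$. Therefore a non-zero term has the following property:
\begin{equation}\label{e44}
\begin{array}{l}
\text{if $i\neq p$, it contains an edge passing over $p$;}\\
\text{if $i=p$, both $A$ and $B$ are non-empty.}
\end{array}
\end{equation}

\begin{lemma}\label{l44}
In every chamber the following hold.
\begin{enumerate}[(1)]
\item The smallest weight of an edge crossing the gap $p$ is $e_p$.
\item For $0<p<n$, the smallest weight of an edge passing over $p$ is $e_{p-1}+e_p$.
\item $\delta_{p,p+1}=d_p$, and hence $\prod_{l<p}\delta_{l,p+1}=C_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2) it suffices to consider covectors $\xi$ that are injective on $\Lambda$. Let $\mu$ be the smallest weight of an edge passing over $p$. Let $\mu_p^-$ and $\mu_p^+$ be the smallest weights of the edges from $p$ to lower and to higher positions. Expand \eqref{e43} in increasing powers with respect to $\xi$.

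The first sum begins with a positive multiple of $t^\mu$. By \eqref{e44}, the terms with $i\neq p$ have only larger exponents. The terms with $i=p$ begin with a negative multiple of $t^{\mu_p^-+\mu_p^+}$. Hence $\mu=\mu_p^-+\mu_p^+$.

An edge other than $(p,p+1)$ that crosses the gap $p$ passes over $p$ or over $p+1$. So its weight exceeds $\mu_p^+$ or $\mu_{p+1}^-$, and each of these is the weight of an edge crossing the gap $p$. This proves (1), and (2) follows.

For (3), consider the open arc between two consecutive walls that swap $p,p+1$. On this arc the set of edges crossing the gap $p$ is constant. So $\xi(e_p)$ is continuous and positive there, by (1). The same is true of $\xi(b_{p+1}-b_p)$. Their ratio $\delta_{p,p+1}$ takes finitely many values, so it is constant on the arc. In the first chamber of the arc it equals $d_p$, by Lemma \ref{l43}.
\end{proof}

If all $d_p$ equal $1$, then Proposition \ref{p41}(1) holds. From now on, let $J$ be the least index with $d_J>1$. By Lemma \ref{l43}, $1\leq J\leq n-2$. Put
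$$c=d_J,\qquad c'=d_{J+1}.$$
Since $C_J=1$, Lemma \ref{l44}(3) shows that in every chamber
\begin{equation}\label{e45}
\delta_{J,J+1}=c,\qquad \delta_{l,J+1}=1\quad\text{for } l<J.
\end{equation}
We say that a wall is of \emph{type I} if it swaps $J-1,J$. It is of \emph{type II} if it swaps $J+1,J+2$ and is not of type I.

\begin{lemma}\label{l45}
A wall of type I also swaps $J+1,J+2$. For each such wall there are positive integers $\kappa$ and $g$ with
$$e_{J-1}=\kappa e_{J+1},\qquad w_{J-1,J+2}=e_J+ge_{J+1},\qquad c'=cg-\kappa,\qquad g\geq2\kappa-1.$$
At a wall of type II we have $\delta_{J,J+2}=c$ and $c'\geq c$.
\end{lemma}

\begin{proof}
Write $D=e_{J-1}$, $u=e_J$ and $e=e_{J+1}$, and consider a wall of type I. After the wall, the point $b_{J-1}$ has position $J$. Apply \eqref{e45} on both sides of the wall. It shows that the next point cannot be $b_{J+1}$. So the wall swaps $J+1,J+2$, and $\delta_{J-1,J+2}=c$. Thus $D$ is a positive multiple of $e$, and
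\begin{equation}\label{e46}
u':=w_{J-1,J+2}=u+\frac{D+c'e}{c}.
\end{equation}

Let $\eta>0$ be the level of $u$ at the wall. By Lemma \ref{l44}(1), every edge crossing the gap $J$ has level at least $\eta$. Let $S$ be the sum of $t^w$ over the weights $w$ of those crossing edges that have level exactly $\eta$. Let $S_l$ be the part of $S$ coming from the edges at $b_l$. By \eqref{e45} on the two sides of the wall, $S_{J+1}=t^u$ and $S_{J+2}=t^{u'}$.

Expand \eqref{e43} by level, with coefficients that are rational functions of the monomials of level zero. Take the part of level $\eta$, for $p=J+1$ and for $p=J$. In both cases, every non-zero term contains an edge crossing the gap $J$, by \eqref{e44}. Any other edge in the term must then have level zero, and each point lies on at most one such edge. So in the second sum of \eqref{e43} only the terms with
$$(i,|A|,|B|)=(p-1,0,2),\quad(p,1,1),\quad(p+1,2,0)$$
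can contribute. Their signs are $+$, $-$, $+$. We obtain
$$S-t^u+\frac{t^e}{1-t^e}(t^{u'}-t^u)=0,\qquad S-S_J+\frac{t^D}{1-t^D}(S_{J-1}-S_J)=0.$$
Equivalently,
\begin{equation}\label{e47}
S=\frac{t^u-t^{u'+e}}{1-t^e},\qquad S_J=(1-t^D)S+t^DS_{J-1}.
\end{equation}

Since $S$ is a Laurent polynomial, $u'-u=ge$ for a positive integer $g$, and $S=\sum_{r=0}^gt^{u+re}$. By Lemma \ref{l44}(2), $t^{u+D}$ occurs in $S$. So $D=\kappa e$ for an integer $\kappa$ with $1\leq\kappa\leq g$. Now \eqref{e46} gives $c'=cg-\kappa$.

The monomial $t^{u+(g+1)e}$ has coefficient $-1$ in $(1-t^D)S$, whereas $S_J$ has non-negative coefficients. By \eqref{e47}, $t^{u+(g+1-\kappa)e}$ therefore occurs in $S_{J-1}$. The corresponding edge passes over $J$, so its weight is at least $u+D$. Hence $g+1-\kappa\geq\kappa$.

For a wall of type II, \eqref{e45} after the wall gives $\delta_{J,J+2}=c$. So $w_{J,J+2}=u+(c'/c)e$. This edge passes over $J+1$, so $c'\geq c$ by Lemma \ref{l44}(2).
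\end{proof}

We next use the fact that $\xi$ makes a full turn. Let $L_p$ be the sum of the Euclidean lengths $|b_{p+1}-b_p|$ over all walls that swap $p,p+1$. Put $L_{-1}=L_n=0$.

\begin{lemma}\label{l46}
For $0\leq p<n$ we have $L_{p-1}+L_{p+1}<2L_p$. Hence $L_p/(p+1)$ is strictly decreasing in $p$. If $\rho$ is the least value of $g/\kappa$ over the walls of type I, then
$$c\rho<2+\frac2J.$$
\end{lemma}

\begin{proof}
Write $\xi=(\cos\theta,\sin\theta)$, and put $h_p(\theta)=\xi(b_0+\dots+b_p)$, with the numbering of the chamber of $\xi$. This function is continuous. The distribution $h_p''+h_p$ has mass $-|b_{p+1}-b_p|$ at each wall that swaps $p,p+1$, and vanishes elsewhere. So $L_p=-\int_0^{2\pi}h_p\,d\theta$, and
$$2L_p-L_{p-1}-L_{p+1}=\int_0^{2\pi}\xi(b_{p+1}-b_p)\,d\theta>0.$$

At a wall of type I, Lemma \ref{l45} gives
\begin{equation}\label{e48}
b_{J+2}-b_{J+1}=\frac{c'}{\kappa}(b_J-b_{J-1}),\qquad \frac{c'}{\kappa}=\frac{cg}{\kappa}-1.
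\end{equation}
Thus $L_{J+1}\geq(c\rho-1)L_{J-1}$, and
$$c\rho L_{J-1}\leq L_{J-1}+L_{J+1}<2L_J<\frac{2(J+1)}{J}L_{J-1}.\qedhere$$
\end{proof}

The following lemma produces the hexagon in both of the remaining cases.

\begin{lemma}\label{l47}
Suppose that $J=1$, that there is no wall of type II, and that $c'/\kappa=2$ at every wall of type I. Then the points form a hexagon as in Proposition \ref{p41}(3). The values of $\delta$ on its sides, short diagonals and long diagonals are $(1,c,c')$.
\end{lemma}

\begin{proof}
Let $v_k$, $k\in\mathbb Z$, be the vertices of the convex hull, in the order in which they take position $0$ as $\xi$ turns. Let $W_k$ be the wall of type I at which $v_{k+1}$ replaces $v_k$.

Between $W_k$ and $W_{k+1}$, no wall swaps $0,1$ or $2,3$. So the set of the two points in positions $1$ and $2$ is constant there. It contains $v_k$ at the beginning and $v_{k+2}$ at the end, so it is $\{v_k,v_{k+2}\}$. It follows that $W_k$ swaps $v_{k-1}$ and $v_{k+2}$, in the positions $2,3$. By \eqref{e48},
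$$v_{k+2}-v_{k-1}=2(v_{k+1}-v_k).$$

The edge vectors $f_k=v_{k+1}-v_k$ thus satisfy $f_{k-1}+f_{k+1}=f_k$, and so $f_{k+3}=-f_k$. Hence the hull is a centrally symmetric hexagon. Placing its center at the origin gives $v_{k-1}+v_{k+1}=v_k$.

At $W_k$, exactly two points lie strictly below the line through $v_{k-1}$ and $v_{k+2}$. At $W_{k+3}$ we see that exactly two points lie on its other side. So there are six points in all. The values of $\delta$ are given by Lemma \ref{l43}.
\end{proof}

\section{The case that $c'=c-1$}

\begin{lemma}\label{l51}
Suppose that $c'=c-1$. Then either Proposition \ref{p41}(2) holds, or Proposition \ref{p41}(3) holds with the values $(1,3,2)$.
\end{lemma}

\begin{proof}
By Lemma \ref{l45}, there is no wall of type II. At a wall of type I we have $c(g-1)=\kappa-1$ and $g\geq2\kappa-1$, so $\kappa=g=1$. Lemma \ref{l46} gives $c<2+2/J$. So either $c=2$, or $c=3$ and $J=1$. In the latter case $c'/\kappa=2$, and Lemma \ref{l47} applies.

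Suppose that $c=2$. Consider the point
$$z=b_J+e_J=\frac{b_J+b_{J+1}}{2}.$$
It is unchanged by a wall that swaps $J,J+1$. After a wall of type I it becomes
$$b_{J-1}+w_{J-1,J+2}=b_{J-1}+e_J+e_{J-1}=z.$$
No other wall changes the points in positions $J$ and $J+1$. So $z$ does not depend on the chamber.

In every chamber exactly $J+1$ points lie below $z$. Comparing $\xi$ with $-\xi$ gives $n=2J+1$. As $\xi$ turns, each point passes from one half of the order to the other. It does so by a swap with its mirror image in $z$, and $\delta=d_J=2$ for this pair. Every other pair is swapped at a gap $s\neq J$, and $d_s=1$ by the symmetry in Lemma \ref{l43}.
\end{proof}

\section{The case that $c'\neq c-1$}

\begin{lemma}\label{l61}
Suppose that $c'\neq c-1$. Then $J=1$, $c=2$, $c'=4$, and $\kappa=2$ at every wall of type I.
\end{lemma}

\begin{proof}
No wall of type I has $\kappa=g=1$. Since $g\geq2\kappa-1$, every such wall has $g/\kappa\geq3/2$. Lemma \ref{l46} forces $c=2$, $J=1$ and $\rho<2$. Then $c'=2g-\kappa\geq3$, and the symmetry of the $d_s$ gives $n\geq5$.

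Consider a wall that swaps $1,2$. After it, $b_1$ has position $2$, and so it is joined to the next point with $\delta=c'$. By Lemma \ref{l44}(3), $\delta_{13}$ divides $C_2=2$. So the next point is not $b_3$. Hence the wall also swaps $3,4$, and
$$w_{14}=e_2+\frac{(b_2-b_1)+(b_4-b_3)}{c'}.$$
This edge passes over $2$, so $w_{14}\geq e_2+(b_2-b_1)/2$. The vectors $b_2-b_1$ and $b_4-b_3$ point in the same direction. Therefore $|b_4-b_3|\geq(c'/2-1)|b_2-b_1|$. Summing over these walls and using Lemma \ref{l46}, we get
$$\frac{c'}{2}L_1\leq L_1+L_3<2L_2<3L_1.$$

So $c'$ is $3$, $4$ or $5$. In these cases the conditions $c'=2g-\kappa$ and $g\geq2\kappa-1$ give $(\kappa,g)=(1,2)$, $(2,3)$ and $(1,3)$, respectively, at every wall of type I. Only the second is compatible with $\rho<2$.
\end{proof}

\begin{lemma}\label{l62}
Suppose that $c'\neq c-1$. Then Proposition \ref{p41}(3) holds with the values $(1,2,4)$.
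\end{lemma}

\begin{proof}
By Lemmas \ref{l61} and \ref{l47}, it suffices to show that there is no wall of type II.

In every chamber $\delta_{03}\delta_{13}=2$. Just after a wall of type I we have $\delta_{03}=2$ in the new numbering, because the points in positions $0$ and $3$ previously had positions $1$ and $2$.

We claim that a wall which does not swap $2,3$ preserves the condition $\delta_{03}=2$. Such a wall does not swap $0,1$, so the claim is clear unless it swaps $3,4$. In that case let $h>0$ be the level of $b_3-b_0$. Since $\delta_{03}=2$, the weights $w_{03}$, $w_{13}$ and $w_{23}$ all have level less than $h$. By Lemma \ref{l42}, so does $w_{04}$. Hence $\delta_{04}>1$. After the wall $b_4$ has position $3$, so $\delta_{04}=2$. This proves the claim.

Now start just after a wall of type I, and turn $\xi$ until it reaches the next wall that swaps $2,3$. Before that wall $\delta_{03}=2$, so $\delta_{13}=1$. By Lemma \ref{l45}, the wall is not of type II, so it is again of type I. Repeating this argument around the circle shows that there is no wall of type II.
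\end{proof}

Lemmas \ref{l42}, \ref{l51} and \ref{l62} complete the proof of Proposition \ref{p41}.

\section{Proof of Theorem \ref{t12}}

\begin{proof}[Proof of Theorem \ref{t12}]
The case $n=1$ is trivial, so let $n\geq2$. Given a minimal action, choose $(\delta_{ij})$ as in Theorem \ref{t11}. Only finitely many arrays $(\delta_{ij})$ can occur. For a fixed array, the weights are linear forms in $a=(a_0,\dots,a_n)$.

Clear the denominators in Theorem \ref{t23} and multiply out. The result is a vanishing sum of terms $\pm y^rt^{\ell(a)}$, where $\ell$ runs over a finite list of rational linear forms that depends only on the array. Let $U\subset\mathbb Q^{n+1}$ be the subspace defined by all the equations $\ell=\ell'$ between forms in the list that hold at $a$. Only finitely many subspaces $U$ can arise in this way.

Let $\tilde a_i\in U^*$ be the restriction of the $i$-th coordinate, and put $\tilde w_{ij}=(\tilde a_j-\tilde a_i)/\delta_{ij}$. These vectors are non-zero, since they are non-zero at $a\in U$. Terms that cancel at $a$ have equal exponents in $U^*$. Hence \eqref{e41} holds for the vectors $\tilde w_{ij}$.

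Suppose that three of the $\tilde a_i$ are collinear. Then two vectors $\tilde w_{ij}$ and $\tilde w_{il}$ are proportional, and their ratio is the ratio of two weights at $p_i$. This ratio depends only on the array, on $U$ and on $i,j,l$, so it belongs to a finite set that depends only on $n$. Let $N_2$ be an upper bound for the heights in this set. Under the hypothesis of the theorem, no three of the $\tilde a_i$ are then collinear.

Choose $\xi,\xi'\in U$ generically, with $\xi$ close to $a$, and put $b_i=(\tilde a_i(\xi),\tilde a_i(\xi'))\in\mathbb Q^2$. We can make this choice so that the following hold:
\begin{enumerate}[(a)]
\item no three of the $b_i$ are collinear;
\item the first coordinates of the $b_i$ are in the same order as the $a_i$;
\item every linear relation among the $b_i$ with coefficients in $\{0,\pm1,\pm2\}$ also holds among the $\tilde a_i$, and hence among the $a_i$.
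\end{enumerate}
The vectors $(b_j-b_i)/\delta_{ij}$ satisfy \eqref{e41}. In the chamber of the first coordinate, the numbers $\prod_{l<s}\delta_{sl}$ are the constants $C_s$ of Lemma \ref{l21}(3). So \eqref{e42} holds as well, and Proposition \ref{p41} applies.

Its first case gives (1). In its second case, the central symmetry is expressed by relations $b_i+b_{i'}=b_j+b_{j'}$. By (c) these hold among the moment values, and we obtain (2). In its third case, the hexagon is characterized by the relations $v_{k+2}-v_{k-1}=2(v_{k+1}-v_k)$. These also hold among the moment values, and we obtain (3) or (4).
\end{proof}

\begin{thebibliography}{99}

\bibitem[A]{A} K. Ahara, \emph{6-dimensional almost complex $S^1$-manifolds with $\chi(M)=4$}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 38 (1991), 47--72.

\bibitem[GS]{GS} L. Godinho and S. Sabatini, \emph{New tools for classifying Hamiltonian circle actions with isolated fixed points}, Found. Comput. Math. 14 (2014), 791--860.

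\bibitem[H]{H} A. Hattori, \emph{$S^1$-actions on unitary manifolds and quasi-ample line bundles}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 31 (1985), 433--486.

\bibitem[IR]{IR} A. Iliev and K. Ranestad, \emph{Geometry of the Lagrangian Grassmannian $LG(3,6)$ with applications to Brill--Noether loci}, Michigan Math. J. 53 (2005), 383--417.

\bibitem[J]{J} D. Jang, \emph{Circle actions on almost complex manifolds with 4 fixed points}, arXiv:1701.08238.

\bibitem[JT]{JT} D. Jang and S. Tolman, \emph{Hamiltonian circle actions on eight dimensional manifolds with minimal fixed sets}, Transform. Groups 22 (2017), 353--359.

\bibitem[L1]{L1} H. Li, \emph{Hamiltonian circle actions with minimal isolated fixed points}, Math. Z. 304 (2023), article 33.

\bibitem[L2]{L2} H. Li, \emph{Hamiltonian $S^1$-manifolds which are like a coadjoint orbit of $G_2$}, arXiv:2403.01825.

\bibitem[L3]{L3} H. Li, \emph{Implications of the first Chern class for certain Hamiltonian $S^1$-manifolds}, arXiv:2612.19779.

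\bibitem[Li]{Li} P. Li, \emph{The rigidity of Dolbeault-type operators and symplectic circle actions}, Proc. Amer. Math. Soc. 140 (2012), 1987--1995.

\bibitem[Mc]{Mc} D. McDuff, \emph{Some 6-dimensional Hamiltonian $S^1$-manifolds}, J. Topol. 2 (2009), 589--623.

\bibitem[Mo]{Mo} D. Morton, \emph{GKM manifolds with low Betti numbers}, Ph.D. thesis, University of Illinois at Urbana-Champaign, 2011.

\bibitem[P]{P} T. Petrie, \emph{Smooth $S^1$ actions on homotopy complex projective spaces and related topics}, Bull. Amer. Math. Soc. 78 (1972), 105--153.

\bibitem[T]{T} S. Tolman, \emph{On a symplectic generalization of Petrie's conjecture}, Trans. Amer. Math. Soc. 362 (2010), 3963--3996.

\end{thebibliography}

\end{document}
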